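\documentclass[aps,pre,onecolumn,amsfonts,amsmath,amssymb,a4paper]{revtex4}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\T}{^{\mathrm{T}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\pin}{\operatorname{pin}}
\newcommand{\clip}{\operatorname{clip}}

\begin{document}

\title{Localization and exponentially convergent computation of the
response functions of spiral waves in media with non-diffusing components}
\author{Claude}
\date{Autonomous unpublished manuscript}


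\begin{abstract}
The drift of a weakly perturbed spiral wave is governed by its response
functions (RFs), the critical eigenfunctions of the adjoint linearization.
The existing theory of their localization requires all components to
diffuse, which excludes the usual models of cardiac excitation, and
numerical methods for them have been validated by experiment only.
We prove that the RFs of a nondegenerate Archimedean spiral decay
exponentially also when the diffusion matrix is singular, at any rate below
a spatial exponent of the asymptotic wave train. We then give a weighted
least-squares method for the spiral and its RFs. It needs no eigenvalue
iteration and no hypothesis on the interaction of waves with a boundary.
For analytic kinetics we prove that it converges exponentially in the size
of the domain and in both the radial and the angular resolution. From one
approximation of fixed accuracy on a fixed disk, it finds the RFs on the
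whole plane to accuracy $\varepsilon$ in $O(\log^5(1/\varepsilon))$
operations. The standard second-order method needs at least of order
$\varepsilon^{-1/2}$ unknowns.
\end{abstract}

\maketitle

\section{Introduction}

Spiral waves organize the activity of many chemical and biological media,
including heart muscle during arrhythmia. The usual model is a
reaction-diffusion system on the plane,
\begin{equation}
\partial_t u=f(u)+D\nabla^2u,\qquad
u=\begin{pmatrix}u_1\\u_2\end{pmatrix}\in\mathbb{R}^\ell,\qquad
D=\begin{pmatrix}D_1&0\\0&0\end{pmatrix},\qquad D_1+D_1\T>0,
\label{rds}
\end{equation}
with $f\in C^\infty$. The block $u_1$ diffuses. The block $u_2$, which may
be absent, does not; in cardiac models it contains the gating variables.

In polar coordinates $(\rho,\vartheta)$, a rigidly rotating spiral is a
solution $u=U(\rho,\theta)$ with $\theta=\vartheta+\omega t$ and $\omega>0$.
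It satisfies
\begin{equation}
D\nabla^2U-\omega\partial_\theta U+f(U)=0. \label{sw}
\end{equation}
With $Q=f'(U)$, the linearized operator and its adjoint for the product
$\ip{w}{v}=\int_{\mathbb{R}^2}\bar w\T v$ are
\[
\cL=D\nabla^2-\omega\partial_\theta+Q,\qquad
\cL^+=D\T\nabla^2+\omega\partial_\theta+Q\T .
\]
Euclidean symmetry gives $\cL$ the eigenvalues $\lambda_n=\ii n\omega$,
$n=0,\pm1$. Their eigenfunctions are the Goldstone modes \cite{Barkley}
\[
V^{(n)}=\cG_nU,\qquad \cG_0=-\partial_\theta,\qquad
\cG_{\pm1}=-\tfrac12\e^{\mp\ii\theta}
(\partial_\rho\mp\ii\rho^{-1}\partial_\theta).
\]
The response functions (RFs) are defined by
\begin{equation}
(\cL^+-\bar\lambda_n)W^{(n)}=0,\qquad \ip{W^{(j)}}{V^{(n)}}=\delta_{jn}.
\label{rf}
\end{equation}
If a small term $h$ is added to (\ref{rds}), the phase and the center of the
spiral drift. To leading order, the velocities are period averages of the
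integrals $\ip{W^{(n)}}{h}$ \cite{Keener,BH}. For this theory to be useful
the RFs must decay at infinity, and one must be able to compute them.

Decay was conjectured by Biktashev (see \cite{BHZ}). It was then seen
numerically in the complex Ginzburg--Landau equation \cite{BEB} and in the
Barkley model \cite{HH}. Biktasheva, Barkley, Biktashev, Bordyugov and
Foulkes \cite{B5} introduced the method that is now standard. It uses a
polar grid on a disk with Neumann conditions, Newton's method for
(\ref{sw}), and Arnoldi iteration on a Cayley transform for (\ref{rf}).
For the FitzHugh--Nagumo system with $D=\mathrm{diag}(1,0)$ they observed
rapid convergence in the disk radius and the angular step, and second-order
convergence in the radial step. They identified this last order as the main
limitation. Their RFs predict drift accurately \cite{B4}, and localization
of RFs underlies recent laws of spiral interaction \cite{DeCoster}. Other
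numerical approaches include radial collocation for the spiral \cite{BE} and
adjoint computations in general geometries \cite{MG}. To our knowledge, no
method for RFs has a proved error bound.

The strongest rigorous results are due to Sandstede and Scheel \cite{SS}.
They proved Fredholm properties of $\cL$ and exponential localization of the
RFs. They also proved that a spiral persists on large disks, provided that a
nondegenerate ``boundary sink'' connects its wave train to the boundary
condition. In the same setting, Dodson, Goh and Sandstede \cite{DGS} showed
that exponential weights make the resolvent on a disk bounded uniformly in
the radius. Both works require a positive diagonal $D$, and \cite{SS} states
explicitly that its results are not claimed for vanishing diffusivities.
The restriction matters, because the essential spectrum is discontinuous in
the limit where one diffusivity vanishes \cite{DS}. In particular, the
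example computed in \cite{B5} lies outside the existing theory.

This paper has three results. Theorem~\ref{t1} proves localization of the RFs
for all diffusion matrices of the form (\ref{rds}). Theorem~\ref{t2} gives an
exponential error bound, on the whole plane, for a new fully discrete method
that computes the spiral and its RFs. Theorem~\ref{t3} shows that the cost of
accuracy $\varepsilon$ is $O(\log^5(1/\varepsilon))$. The last two results
appear to be new for positive $D$ as well. As in \cite{SS}, the existence and
nondegeneracy of the planar spiral are hypotheses.

\section{Methods}

For $\beta\in\mathbb{R}$, let $H_\beta$ and $X_\beta$ be the spaces of
functions on the plane with finite norms
\[
\|w\|_\beta=\bigl\|\e^{\beta\sqrt{1+\rho^2}}\,w\bigr\|_{L^2},\qquad
\|w\|_{X_\beta}^2=\|w\|_\beta^2+\|\partial_\theta w\|_\beta^2
+\|\nabla^2w_1\|_\beta^2 .
\]
By local elliptic estimates, the second norm controls all first and second
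derivatives of $w_1$ in $H_\beta$, and hence point values of $w_1$. Radial
cutoff and radial mollification show that test functions are dense in
$X_\beta$. We write $\Omega_R$ for the disk $\rho\le R$.

\subsection{Computations}

The method consists of least-squares problems with weights of opposite
signs: $\e^{-\eta\rho}$ for the spiral and $\e^{\zeta\rho}$ for the RFs,
where $\eta,\zeta>0$. The use of least squares to inherit stability from an
operator on an unbounded domain is the idea of the rectangular finite section
method \cite{GRS,Lindner}. Exponential weights were used for spiral spectra
in \cite{DGS}.

\emph{Discretization.} Fix integers $R$ and $N$. Divide $\Omega_R$ into
elements: the unit disk and the rings $j\le\rho\le j+1$. Let $\cS$ be the
space of $C^1$ functions on the plane that
\begin{itemize}
\item vanish for $\rho\ge R$;
\item are Cartesian polynomials of degree at most $N$ on the unit disk;
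\item are, on each ring, polynomials in $\rho$ and trigonometric polynomials
in $\theta$, both of degree at most $N$.
\end{itemize}
Its dimension is $O(RN^2)$. On each element we integrate by the product of
two rules. The angular rule is the trapezoidal rule with $4N+1$ nodes. The
radial rule has $O(N)$ interior nodes and positive weights, and is exact for
degree $4N+5$; Fej\'er's rule will do. Norms and products computed by this
quadrature on $\Omega_R$ are written $\|\cdot\|_{\beta,h}$ and
$\ip{\cdot}{\cdot}_h$.

\emph{Input.} As in \cite{B5}, the orientation of the spiral is fixed by a
pinning condition $\pin(U)=u_*$. Here $\pin$ is the value of one diffusing
component at one point, chosen so that $\pin(V^{(0)})\ne0$. A
\emph{$\delta$-guess on $\Omega_R$} is a number $\omega_0$ and a piecewise
$C^1$ function $U_0$ with
\[
|\omega_0-\omega|\le\delta,\qquad |U_0-U|\le\delta,\qquad
|\cG_nU_0-V^{(n)}|\le\delta\qquad\text{on }\Omega_R,\quad n=0,\pm1 .
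\]
Only values at the nodes are used. Let $\clip(v;v_0)$ be the point nearest to
$v$ in the closed ball of radius $\delta$ about $v_0$. This map is
1-Lipschitz in $v$.

\emph{The spiral.} Put $Q_0=f'(U_0)$ and $\tilde u=\clip(u;U_0)$, and define
\begin{align*}
A(u,s)&=D\nabla^2u-\omega_0\partial_\theta u+Q_0u-s\,\partial_\theta U_0,\\
B(u,s)&=f(\tilde u)-Q_0\tilde u+\omega_0\partial_\theta U_0
-(s-\omega_0)\,\partial_\theta(u-U_0).
\end{align*}
Where $|u-U_0|\le\delta$, we have
$A+B=D\nabla^2u-s\,\partial_\theta u+f(u)$. Clipping is the cutoff familiar
from invariant manifold theory. Starting from $z^0=(U_0,\omega_0)$, let
$z^{j+1}=(U^{j+1},\omega^{j+1})$ minimize
\begin{equation}
\|A(u,s)+B(z^j)\|_{-\eta,h}^2+|\pin(u)-u_*|^2 \label{ls1}
\end{equation}
over real $u\in\cS$ and $s\in\mathbb{R}$. The output is
$(\hat U,\hat\omega)=z^J$. All $J$ steps are linear least-squares problems
with the same matrix.

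\emph{The response functions.} Put
$\hat V^{(n)}=\clip(\cG_n\hat U;\cG_nU_0)$, $\hat Q=f'(\clip(\hat U;U_0))$
and
\[
\cM_n=D\T\nabla^2+\hat\omega\,\partial_\theta+\hat Q\T+\ii n\hat\omega .
\]
Then $\hat W^{(n)}$ is the minimizer over complex $w\in\cS$ of
\begin{equation}
\|\cM_nw\|_{\zeta,h}^2+\bigl|\ip{w}{\hat V^{(n)}}_h-1\bigr|^2. \label{ls2}
\end{equation}

\subsection{Analysis}

We make four assumptions. Apart from (H2), they are the counterparts of the
assumptions on the planar spiral in \cite{SS,DGS}.

\medskip\noindent
(H1) \emph{The spiral is Archimedean.} $U$ is a continuous solution of
(\ref{sw}) in the sense of distributions. There are $k\neq0$, a smooth
nonconstant $2\pi$-periodic solution $U_\infty(\xi)$ of
$k^2DU_\infty''-\omega U_\infty'+f(U_\infty)=0$, and a $C^1$ function
$\varphi$, such that as $\rho\to\infty$
\[
\varphi'(\rho)\to k,\qquad
\max_\theta|U(\rho,\theta)-U_\infty(\theta-\varphi(\rho))|\to0 .
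\]
We write $Q_\infty=f'(U_\infty)$.

\medskip\noindent
(H2) \emph{The non-diffusing block is nonresonant.} For every $\rho\ge0$, the
periodic system $\omega\,\dd v/\dd\theta=Q_{22}(\rho,\theta)v$ has no Floquet
multiplier in $[1,\infty)$. The same holds for $Q_{\infty,22}$.

\medskip
Condition (H2) is void if all components diffuse. It holds automatically if
$\partial f_2/\partial u_2$ has negative definite symmetric part. This is so
in the FitzHugh--Nagumo model of \cite{B5}, in the Barkley model, and for
gating variables of Hodgkin--Huxley type. Let
$\Lambda_+=[0,\infty)+\ii\omega\mathbb{Z}$. For $\lambda\in\Lambda_+$, (H2)
says that $-\omega\partial_\theta+Q_{22}-\lambda$ is invertible on each
circle. By (H1) the coefficients $Q_{22}(\rho,\cdot)$, together with the
shifts of $Q_{\infty,22}$, form a compact family. So the inverses are bounded
uniformly in $\rho$, both in $L^2$ and in the maximum norm.

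Perturbations $\e^{\lambda t+\sigma\rho}y(\xi)$ of the wave train are
governed by
\[
P(\sigma,\lambda)=D(\sigma-k\partial_\xi)^2-\omega\partial_\xi
+Q_\infty(\xi)-\lambda .
\]
This operator maps the periodic Sobolev space $H^2\times H^1$ to $L^2$. Let
$\Sigma(\lambda)$ be the set of $\sigma$ for which it is not invertible.

\medskip\noindent
(H3) \emph{The wave train is admissible.}
(i) $\Sigma(0)\cap\ii\mathbb{R}=\{0\}$, and this root is simple: the kernel
of $P(0,0)$ is spanned by $U_\infty'$, and $DU_\infty''$ is not in its range.
(ii) The branch $\sigma_*(\lambda)\in\Sigma(\lambda)$ through this root has
$\sigma_*'(0)<0$; that is, the group velocity points outward.
(iii) $\Sigma(\lambda)\cap\ii\mathbb{R}=\emptyset$ for $\lambda>0$.

\medskip
The decay rate of the RFs will be governed by
\begin{equation}
\nu=\inf\{\re\sigma:\ \sigma\in\Sigma(0),\ \re\sigma>0\}, \label{nu}
\end{equation}
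which is positive by Lemma~\ref{l2} below.

\medskip\noindent
(H4) \emph{The symmetry eigenvalues are simple.} For some
$\gamma\in(0,\nu)$ and $n=0,\pm1$, the kernel of
$\cL-\lambda_n:X_{-\gamma}\to H_{-\gamma}$ is spanned by $V^{(n)}$, and
$V^{(n)}$ is not in the range.

\medskip
We assume (H1)--(H4) throughout. The first lemma shows that the
non-diffusing components are as regular as the others. Its proof adapts the
splitting into low and high frequencies of Hale and Raugel \cite{HR}.

\begin{lemma}\label{l1}
(a) Every space-time derivative of $u=U(\rho,\vartheta+\omega t)$ is bounded.
(b) If $W\in H_\gamma$, $\gamma>0$, solves $(\cL^+-\bar\lambda_n)W=0$, then
every derivative of $w=\e^{\ii n\omega t}W(\rho,\vartheta+\omega t)$ is
$O(\e^{-\gamma\rho})$.
(c) If $f$ is real analytic, the constants in these bounds for the derivative
$\partial^\alpha$ have the form $C\alpha!\,\tau^{-|\alpha|}$ with $\tau>0$.
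\end{lemma}

\begin{proof}
All functions here have period $2\pi/\omega$ in $t$. Let
$G_1=(\partial_t-D_1\nabla^2+\mu)^{-1}$ and $G_2=(\partial_t+\mu)^{-1}$. The
kernel of $G_1$ is
$\e^{-\mu t}(4\pi tD_1)^{-1}\exp(-D_1^{-1}|x|^2/4t)$ for $t>0$. For large
$\mu$ it is integrable with the weight $\e^{\gamma|x|}$. Let $\Gamma$ be
convolution with a Gaussian in $(x,t)$, and let $K=(1-\Gamma)G_1$. For a
narrow Gaussian, the kernel of $K$ is as small as we wish in that weighted
$L^1$ norm. Equation (\ref{rds}) gives
\[
\Phi(u):=\bigl(u_1-K[\mu u_1+f_1(u)],\ u_2-G_2[\mu u_2+f_2(u)]\bigr)
=(\Gamma u_1,0).
\]
On bounded continuous functions, $\Phi'(u)$ is a small perturbation of a
block triangular operator with diagonal blocks $1$ and $1-G_2(\mu+Q_{22})$.
By (H2) the second block has the bounded inverse
$1+(\partial_t-Q_{22})^{-1}(\mu+Q_{22})$. Hence $\Phi$ has a local inverse
near $u$. It is $C^\infty$, and it is analytic if $f$ is.

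Let $T_a$ be translation by $a\in\mathbb{R}^3$. It commutes with $\Phi$. By
(H1), $u$ is uniformly continuous, so $T_au\to u$ uniformly as $a\to0$.
Therefore $T_au=\Phi^{-1}(T_a\Gamma u_1,0)$ for small $a$. The operator
$T_a\Gamma$ is convolution with a shifted Gaussian, so it is an entire
function of $a$. Thus $a\mapsto T_au$ is smooth, or analytic, in the maximum
norm. This proves (a) and, by Cauchy's estimates, the corresponding part
of (c).

The function $w$ solves $-\partial_tw=D\T\nabla^2w+f'(u)\T w$. With time
reversed, the same construction gives a linear equation
$\Psi(u)w=(\Gamma w_1,0)$. We consider it in the space where
$\e^{\gamma\rho}w$ is square integrable over one period. There $\Psi(u)$ is
invertible for the same reason as above, and it depends smoothly, or
analytically, on $u$ in the maximum norm. So
$T_aw=\Psi(T_au)^{-1}(T_a\Gamma w_1,0)$ is smooth, or analytic, in $a$. This
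gives the claimed bounds in the weighted $L^2$ norm. Sobolev's inequality on
unit cubes makes them pointwise.
\end{proof}

Since $U(\rho,\theta)=u((\rho,0),\theta/\omega)$, and similarly for $W$, the
same bounds hold for derivatives in $\rho$ and $\theta$. In particular
$V^{(n)}\in X_{-\gamma}$ for all $\gamma>0$.

We now normalize the phase. Choose a component $i$ and an integer $m_0\ne0$
such that $a_\infty=\oint U_{\infty,i}\,\e^{-\ii m_0\xi}\dd\xi\neq0$. Let
$a(\rho)=\oint U_i\,\e^{-\ii m_0\theta}\dd\theta$, so that
$a=a_\infty\e^{-\ii m_0\varphi}+o(1)$. After changing $\varphi$ by $o(1)$ we
may assume that $a\e^{\ii m_0\varphi}/a_\infty>0$ for large $\rho$. Then
\begin{equation}
\varphi'=-m_0^{-1}\im(a'/a), \label{phase}
\end{equation}
and all derivatives of $\varphi'$ are bounded. Also
$\varphi(\rho+t)-\varphi(\rho)-kt\to0$ uniformly for $t\in[0,1]$. By
interpolation, $\varphi'-k\to0$ together with all its derivatives.

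We shall twice use the inequality
\begin{equation}
|(D_1q^2+\ii\omega m+\lambda)v|\ge
C^{-1}\bigl(q^2+\re\lambda+|\omega m+\im\lambda|\bigr)|v|,
\qquad q,m\in\mathbb{R},\quad\re\lambda\ge0. \label{symbol}
\end{equation}
To prove it, take the real part of the product with $v$. This bounds
$(q^2+\re\lambda)|v|$, and the triangle inequality bounds the last term.

\begin{lemma}\label{l2}
Let $\lambda$ range over a compact subset of $\Lambda_+$ and $\re\sigma$ over
a bounded interval. For large $|\im\sigma|$, $P(\sigma,\lambda)^{-1}$ exists
and is uniformly bounded on $L^2$. Each vertical strip contains finitely many
points of $\Sigma(\lambda)$, and
$\Sigma(\lambda+\ii\omega)=\Sigma(\lambda)-\ii k$.
\end{lemma}

\begin{proof}
On the harmonic $\e^{\ii m\xi}$, the differential part of the first diagonal
block of $P$ equals $-(D_1q^2+\ii\omega m)+O(1+|q|)$, where
$q=\im\sigma-km$. As $|\im\sigma|\to\infty$, the minimum of $q^2+|m|$ over
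$m$ tends to infinity. By (\ref{symbol}), the inverse of this block tends to
zero. The second diagonal block does not depend on $\sigma$ and is invertible
by (H2). The off-diagonal blocks are bounded. This proves the first claim.

$P$ is analytic in $\sigma$, and it is a compact perturbation of the
invertible operator
$\mathrm{diag}(k^2D_1\partial_\xi^2-1,\,-\omega\partial_\xi-1)$. So the
analytic Fredholm theorem gives the second claim. The third follows from
$\e^{-\ii\xi}P(\sigma,\lambda)\e^{\ii\xi}=P(\sigma-\ii k,\lambda+\ii\omega)$.
\end{proof}

From now on, fix $\eta_0\in(0,1)$ so that $0$ is the only point of
$\Sigma(0)$ with $|\re\sigma|\le\eta_0$.

\begin{lemma}\label{l3}
(a) For each $\beta$ and all sufficiently large $\re\lambda$, both
$\cL-\lambda$ and $\cL^+-\lambda$ are isomorphisms $X_\beta\to H_\beta$.
(b) Let $\lambda\in\Lambda_+$, and suppose that $\Sigma(\lambda)$ misses the
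line $\re\sigma=\gamma$. Then $\cL-\lambda:X_{-\gamma}\to H_{-\gamma}$ has
closed range and finite-dimensional kernel.
\end{lemma}

\begin{proof}
(a) The planar Fourier transform preserves each angular harmonic
$\e^{\ii m\theta}$. On that harmonic, $D\nabla^2-\omega\partial_\theta$
becomes multiplication by $-D|q|^2-\ii\omega m$. By (\ref{symbol}),
$D\nabla^2-\omega\partial_\theta-\lambda$ is an isomorphism $X_0\to H_0$ for
$\re\lambda>0$. Its inverse has norm $O(1/\re\lambda)$ on $H_0$, and the
gradient of the diffusing block of the inverse has norm
$O((\re\lambda)^{-1/2})$. Conjugation by the weight adds only terms of order
at most one in $w_1$, with bounded coefficients, and $Q$ is bounded. A
Neumann series proves (a) for $\cL$, and the proof for $\cL^+$ is the same.
It follows that for every $\lambda$
\begin{equation}
\|w\|_{X_\beta}\le C\bigl(\|(\cL-\lambda)w\|_\beta+\|w\|_\beta\bigr),
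\label{basic}
\end{equation}
and likewise for $\cL^+$.

(b) All norms in this part have the weight $-\gamma$. Suppose first that $w$
vanishes on $\Omega_r$. Below, $o(1)$ refers to $r\to\infty$, and the
constants do not depend on $r$ or $M$. Let $\Pi$ be the projection onto
harmonics $|m|\le M$. Put $\Pi^\perp=1-\Pi$ and $z=\Pi w$, so that
$\|w-z\|\le\|w\|_X/M$.

Let $\cL_\infty$ be $\cL$ with $Q$ replaced by
$Q_\infty(\theta-\varphi(\rho))$. Then
\[
(\cL_\infty-\lambda)z=\Pi(\cL_\infty-\lambda)w+\Pi^\perp(Q_\infty w)
-Q_\infty\Pi^\perp w .
\]
Since $\|\partial_\theta(Q_\infty w)\|\le C\|w\|_X$, (H1) gives
\[
\|(\cL_\infty-\lambda)z\|\le\|(\cL-\lambda)w\|+(C/M+o(1))\|w\|_X .
\]
Write $z=\rho^{-1/2}y(\rho,\xi)$ with $\xi=\theta-\varphi(\rho)$. Then
\[
\rho^{1/2}\nabla^2z=(\partial_\rho-\varphi'\partial_\xi)^2y
+\rho^{-2}(\partial_\xi^2+\tfrac14)y .
\]
So $\rho^{1/2}(\cL_\infty-\lambda)z$ differs from $P(\partial_\rho,\lambda)y$
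by terms in $y_1$ alone. Each of them has a coefficient that tends to zero,
at most one $\rho$-derivative and at most two $\xi$-derivatives. In
$L^2(\e^{-2\gamma\rho}\dd\rho\,\dd\xi)$ their norm is at most
$o(1)M^2\|w\|_X$.

By Lemma~\ref{l2}, $P(\sigma,\lambda)^{-1}$ is uniformly bounded on the line
$\re\sigma=\gamma$. Plancherel's theorem in $\rho$ therefore bounds $y$ by
$P(\partial_\rho,\lambda)y$ in this norm. Together with (\ref{basic}) we
obtain
\[
\|w\|_X\le C\|(\cL-\lambda)w\|+C\bigl(M^{-1}+o(1)M^2\bigr)\|w\|_X .
\]
Choose $M$ and then $r$ so large that the last term can be absorbed.

For general $w$, apply this estimate to $\chi w$, where the smooth radial
function $\chi$ is $0$ on $\Omega_r$ and $1$ outside $\Omega_{r+1}$. The
commutator of $\cL$ with $\chi$ involves only $w_1$ and $\nabla w_1$ on
$\Omega_{r+1}$. On that disk, (H2) bounds $w_2$ by $w_1$ and
$(\cL-\lambda)w$, circle by circle. Using (\ref{basic}) once more, we get
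\[
\|w\|_X\le C\bigl(\|(\cL-\lambda)w\|+\|w_1\|_{H^1(\Omega_{r+1})}\bigr).
\]
The map $w\mapsto w_1$ is compact from $X_{-\gamma}$ to the Sobolev space
$H^1(\Omega_{r+1})$, and (b) follows.
\end{proof}

\section{Results}

\subsection{General}

\begin{theorem}\label{t1}
Assume (H1)--(H4), and let $n=0,\pm1$. For every $\gamma\in(0,\nu)$, the
operator $\cL-\lambda_n:X_{-\gamma}\to H_{-\gamma}$ is Fredholm of index
zero, and (\ref{rf}) has a unique solution $W^{(n)}\in H_\gamma$. This
solution is smooth and does not depend on $\gamma$. It satisfies
\[
|W^{(n)}(\rho,\theta)|\le C_\gamma\,\e^{-\gamma\rho},
\]
and each of its derivatives obeys a bound of the same form.
\end{theorem}

\begin{proof}
By (H3)(i),(ii) and Lemma~\ref{l2}, there is $t_0>0$ with the following
property. For $0<t\le t_0$, the only point of $\Sigma(t)$ with
$|\re\sigma|\le\eta_0$ is $\sigma_*(t)$, and it has negative real part.
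Consider the polygonal path in the $(t,\gamma')$ plane
\[
(0,\gamma)\to(0,\eta_0)\to(t_0,\eta_0)\to(t_0,0)\to(t_1,0),
\]
with $t_1$ large. Along it, $\Sigma(t)$ misses the line $\re\sigma=\gamma'$.
This follows from (\ref{nu}) on the first segment, from the choice of $t_0$
on the next two, and from (H3)(iii) on the last. By Lemma~\ref{l2} the same
is true of $\Sigma(t+\lambda_n)$.

After conjugation by the weight, the operators
$\cL-\lambda_n-t:X_{-\gamma'}\to H_{-\gamma'}$ form a norm-continuous family
from $X_0$ to $H_0$. By Lemma~\ref{l3} they are semi-Fredholm, and the last
one is invertible. The index of a semi-Fredholm operator is locally constant
\cite[Thm.~IV.5.17]{Kato}, so it is zero along the whole path.

The annihilator of the range of $\cL-\lambda_n$ consists of the solutions of
$(\cL^+-\bar\lambda_n)W=0$ in $H_\gamma$. As $\gamma$ increases, this space
can only shrink, while the kernel of $\cL-\lambda_n$ in $X_{-\gamma}$ can
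only grow. The two spaces have equal dimension for every $\gamma\in(0,\nu)$.
So neither depends on $\gamma$, and by (H4) both are one-dimensional.

Since $V^{(n)}$ is not in the range, we can normalize $W^{(n)}$ by
$\ip{W^{(n)}}{V^{(n)}}=1$. The other products in (\ref{rf}) vanish because
the $\lambda_n$ are distinct. Lemma~\ref{l1}(b) gives the pointwise bounds.
\end{proof}

For $\eta,\zeta\in(0,\nu)$, Theorem~\ref{t1} yields the two stability
estimates on which the method rests:
\begin{align}
\|w\|_{X_{-\eta}}+|s|&\le
C\bigl(\|\cL w-s\,\partial_\theta U\|_{-\eta}+|\pin(w)|\bigr),\label{st1}\\
\|w\|_{X_\zeta}&\le
C\bigl(\|(\cL^+-\bar\lambda_n)w\|_\zeta+|\ip{w}{V^{(n)}}|\bigr).\label{st2}
\end{align}
The first holds because $(w,s)\mapsto(\cL w+sV^{(0)},\pin(w))$ is a bounded
bijection. For the second, write any $g\in H_{-\zeta}$ as
$(\cL-\lambda_n)v+sV^{(n)}$ with $\|v\|_{X_{-\zeta}}+|s|\le C\|g\|_{-\zeta}$.
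Pairing with $w$ bounds $\|w\|_\zeta$ by the right side of (\ref{st2}). Then
apply (\ref{basic}) for $\cL^+$.

\subsection{Convergence}

\begin{theorem}\label{t2}
Assume (H1)--(H4). Let $f$ be real analytic, and let $\eta,\zeta>0$ with
$\eta+\zeta<\nu$. There are $b,C,\delta_0>0$, and for each
$\delta\in(0,\delta_0]$ a number $R_0$, with the following property. For all
$R,N\ge R_0$, all $J\ge1$ and every $\delta$-guess on $\Omega_R$, the
problems (\ref{ls1}) and (\ref{ls2}) have unique minimizers, and
\begin{gather*}
|\hat\omega-\omega|+\|\hat U-U\|_{X_{-\eta}}\le C\cE,\qquad
\|\hat W^{(n)}-W^{(n)}\|_{X_\zeta}\le CN^2\cE,\\
\text{where}\quad\cE=R^{1/2}\e^{-\eta R}+\e^{-bN}+2^{-J}.
\end{gather*}
\end{theorem}

The norms are taken over the whole plane. In particular, for every bounded
perturbation $h$, the drift integral $\ip{W^{(n)}}{h}$ is obtained with error
at most $CN^2\cE\sup|h|$.

\begin{proof}
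No constant below depends on $R$, $N$, $J$, the guess, or $\delta\le1$. Put
$E=R^{1/2}\e^{-\eta R}+\e^{-bN}$. We drop the index $n$ from $W$, $V$ and
$\hat V$.

\emph{Step 1: approximation.} Let $Z=U$ and $\gamma=0$, or let $Z=W$ and
$\gamma=\eta+\zeta$. We construct $Z_h\in\cS$ with
\begin{equation}
|\partial(Z-Z_h)|\le C\e^{-\gamma\rho}
\bigl(\e^{-bN}+\mathbf{1}_{\rho>R-1}\bigr),\qquad
\partial\in\{1,\nabla,\partial_\theta,\nabla^2\}. \label{approx}
\end{equation}
By Lemma~\ref{l1}(c), $Z$ extends holomorphically to a complex neighborhood
of fixed width, in Cartesian and in polar coordinates, with the bound
$C\e^{-\gamma\rho}$.

Let $Z_1$ be a truncated Chebyshev series of $Z$ on the square $[-2,2]^2$, of
total degree $N-3$. For $j\ge2$, let $Z_j$ be its Chebyshev--Fourier series
on the ring $|\rho-j|\le1$, truncated at degree $N-3$. The coefficients of
these series decay geometrically. So the errors in $C^2$ are at most
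$C\e^{-\gamma j}\e^{-bN}$, with $b>0$ independent of $j$.

Let $\chi_j(\rho)$ be the $C^1$ piecewise cubic that is constant on $[0,1]$
and has $\chi_j(l)=\delta_{jl}$ and $\chi_j'(l)=0$ at the integers $l\ge1$.
The sum $\sum_{j<R}\chi_j$ equals $1$ for $\rho\le R-1$ and $0$ for
$\rho\ge R$. Hence $Z_h=\sum_{j<R}\chi_jZ_j$ lies in $\cS$ and satisfies
(\ref{approx}). Applied to $Q$ with $R+1$ in place of $R$, the same
construction gives a piecewise polynomial $Q_h$ with
$|Q-Q_h|\le C\e^{-bN}$ on $\Omega_R$.

The quadrature weights on an element add up to its area. So, in both the
continuous and the discrete norms, (\ref{approx}) implies
\begin{equation}
\|\partial(U-U_h)\|_{-\eta}+\|\partial(W-W_h)\|_\zeta\le CE,\qquad
\|\partial(U-U_h)\|_{-\zeta}\le C\delta. \label{approx2}
\end{equation}
Here we have chosen $R_0$ so large that $E\le\delta$ and
$R^{1/2}\e^{-\zeta R}\le\delta$.

\emph{Step 2: discrete stability.} Call $F$ a \emph{grid polynomial} if
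\begin{itemize}
\item it vanishes outside $\Omega_R$;
\item it is a polynomial of degree at most $2N$ on the unit disk;
\item on each ring, $\rho^2F$ has degree at most $2N+2$ in $\rho$ and at most
$2N$ in $\theta$.
\end{itemize}
The quadrature is exact for $|F|^2$ on the unit disk and for $|\rho^2F|^2$ on
the rings. The exponential weight varies by a bounded factor on each element,
and so does $\rho$ on each ring. Therefore
\begin{equation}
C^{-1}\|F\|_\beta\le\|F\|_{\beta,h}\le C\|F\|_\beta. \label{equiv}
\end{equation}
For $w\in\cS$, the functions $w$, $\cG_nw$, $\nabla^2w$ and $Q_hw$ are grid
polynomials.

Put $\|(w,s)\|=\|w\|_{X_{-\eta}}+|s|$, and for $w\in\cS$ consider the grid
polynomial
\[
F=D\nabla^2w-\omega\partial_\theta w+Q_hw-s\,\partial_\theta U_h .
\]
It differs from $\cL w-s\,\partial_\theta U$ by at most $C\delta\|(w,s)\|$ in
the continuous norm. It differs from $A(w,s)$ by at most the same amount in
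the discrete norm. For small $\delta$, (\ref{st1}) and (\ref{equiv}) give the
first of the inequalities
\begin{equation}
C^{-1}\|(w,s)\|\le\|A(w,s)\|_{-\eta,h}+|\pin(w)|\le C\|(w,s)\|.
\label{dst1}
\end{equation}
The second follows directly from (\ref{equiv}). In particular (\ref{ls1}) has
a unique minimizer.

\emph{Step 3: the spiral.} Let $z=(U,\omega)$ and $z_h=(U_h,\omega)$.
Clipping does not change $U$, so $Az+B(z)=0$. Define
\[
\epsilon_j=\|z^j-z\|\quad(j\ge1),\qquad
d_j=\|U^j-U\|_{-\eta,h}+\|\partial_\theta(U^j-U)\|_{-\eta,h}
+|\omega^j-\omega|\quad(j\ge0).
\]
Then $d_0\le C\delta$. For $j\ge1$, applying (\ref{equiv}) to $U^j-U_h$ gives
$d_j\le C(\epsilon_j+E)$.

At each node, the map $u\mapsto f(\tilde u)-Q_0\tilde u$ has Lipschitz
constant at most $C\delta$. The remaining part of $B(z^j)-B(z)$ is
\[
-(\omega^j-\omega_0)\,\partial_\theta(U^j-U)
-(\omega^j-\omega)\,\partial_\theta(U-U_0).
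\]
Hence $\|B(z^j)-B(z)\|_{-\eta,h}\le C(\delta+d_j)d_j$.

Let $\cJ$ be the square root of the functional (\ref{ls1}). By (\ref{dst1})
and minimality,
\[
\|z^{j+1}-z_h\|\le C\bigl(\cJ(z^{j+1})+\cJ(z_h)\bigr)\le2C\cJ(z_h).
\]
Moreover $Az_h+B(z^j)=A(z_h-z)+B(z^j)-B(z)$. With (\ref{approx}) and
(\ref{approx2}), this gives $\cJ(z_h)\le C(E+(\delta+d_j)d_j)$. Since
$E\le\delta\le1$, there is a constant $C_1$ such that
\begin{equation}
\epsilon_1\le C_1\delta,\qquad
\epsilon_{j+1}\le C_1\bigl(E+(\delta+\epsilon_j)\epsilon_j\bigr). \label{rec}
\end{equation}
Take $\delta_0$ with $C_1(1+2C_1)\delta_0\le\frac12$. By induction,
$\epsilon_j\le2C_1\delta$ and $\epsilon_{j+1}\le C_1E+\epsilon_j/2$ for all
$j\ge1$. Thus $\epsilon_J\le C\cE$, which is the first assertion.

\emph{Step 4: the response functions.} We now have
$|\hat\omega-\omega|\le C\delta$. Because of the clipping, we also have
$|\hat Q-Q|+|\hat V-V|\le C\delta$ at every node. Let $V_h=\cG_nU_h$. For
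$w\in\cS$ the quadrature is exact for $\ip{w}{V_h}$, so by (\ref{approx2})
\[
\bigl|\ip{w}{\hat V}_h-\ip{w}{V}\bigr|
\le\bigl|\ip{w}{\hat V-V_h}_h\bigr|+\bigl|\ip{w}{V_h-V}\bigr|
\le C\delta\|w\|_\zeta .
\]
The grid polynomial
$D\T\nabla^2w+\omega\partial_\theta w+Q_h\T w+\ii n\omega w$ is within
$C\delta\|w\|_{X_\zeta}$ of $(\cL^+-\bar\lambda_n)w$ in the continuous norm,
and of $\cM_nw$ in the discrete norm. As in Step 2, (\ref{st2}) gives, for
small $\delta$,
\begin{equation}
C^{-1}\|w\|_{X_\zeta}\le\|\cM_nw\|_{\zeta,h}+|\ip{w}{\hat V}_h|
\le C\|w\|_{X_\zeta}. \label{dst2}
\end{equation}
So the minimizer of (\ref{ls2}) is unique. As in Step 3, it remains only to
estimate the two terms of (\ref{ls2}) at $w=W_h$.

For the first term, write
\[
\cM_nW_h=\cM_n(W_h-W)+(\hat\omega-\omega)(\partial_\theta+\ii n)W
+(\hat Q-Q)\T W .
\]
At the nodes, $|\hat Q-Q|\le C|\hat U-U|$ and
$\e^{\zeta\rho}(|W|+|\partial_\theta W|)\le C\e^{-\eta\rho}$. Hence
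$\|\cM_nW_h\|_{\zeta,h}\le C(E+d_J)\le C\cE$.

For the second term we use the Markov and Bernstein inequalities in $L^2$
\cite{Ditzian}. Applied on each element, they give
$\|\cG_nw\|_{-\eta}\le CN^2\|w\|_{-\eta}$ for $w\in\cS$. Clipping is
1-Lipschitz and fixes $V$, so
\[
\|\hat V-V_h\|_{-\eta,h}\le\|\cG_n(\hat U-U_h)\|_{-\eta,h}
+2\|V_h-V\|_{-\eta,h}\le CN^2\cE .
\]
Finally,
\[
\ip{W_h}{\hat V}_h-1=\ip{W_h-W}{\hat V-V_h}_h+\ip{W}{\hat V-V_h}_h
+\ip{W_h-W}{V_h}+\ip{W}{V_h-V}.
\]
Here $\hat V$ and $V_h$ are uniformly bounded, and $W$ is bounded in both the
continuous and the discrete norm of weight $\eta$. So the second product is
$O(N^2\cE)$ and the other three are $O(E)$. Therefore
$\|\hat W^{(n)}-W_h\|_{X_\zeta}\le CN^2\cE$, and (\ref{approx2}) completes
the proof.
\end{proof}

Theorem~\ref{t2} needs a guess on a disk that grows with the desired
accuracy. The method can generate this guess itself, by extrapolating the
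phase. For positive diagonal $D$, an expansion of the following type was
proved in \cite{SS} by a different argument.

\begin{lemma}\label{l4}
There is a real constant $c$ such that
$\varphi'(\rho)=k+c/\rho+O(\rho^{-3/2})$.
\end{lemma}

\begin{proof}
Put $\psi=\varphi'-k$ and
$y(\rho,\xi)=U(\rho,\xi+\varphi(\rho))-U_\infty(\xi)$. Our normalization of
$\varphi$ says that, for large $\rho$, $y(\rho,\cdot)$ lies in the kernel of
the functional
\[
g(y)=\oint y_i\,\im(\e^{-\ii m_0\xi}/a_\infty)\,\dd\xi,
\qquad\text{and}\qquad g(U_\infty')=m_0\ne0 .
\]
Let $\fm(r)=\sup_{\rho\ge r}(\|y\|_{L^2(\dd\xi)}+|\psi|)$, which tends to
zero. All derivatives of $y$ and $\psi$ are bounded. By interpolation, each
of them is $O(\fm(r)^{3/4})$ for $\rho\ge r$.

Substitution in (\ref{sw}) gives
\begin{equation}
\cP(\partial_\rho)(y,\psi)=k\rho^{-1}DU_\infty'+F,\qquad
\cP(\sigma)(y,\psi)=P(\sigma,0)y+\psi D(2kU_\infty''-\sigma U_\infty').
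\label{far}
\end{equation}
The remainder $F$ is at least quadratic in $y$, $\psi$, their derivatives and
$1/\rho$. So $F$ and its derivatives are $O(\fm(r)^{3/2}+r^{-2})$ for
$\rho\ge r$.

We claim that $\cP(\sigma)$ is invertible on $\ker g\times\mathbb{C}$ for
$|\re\sigma|\le\eta_0$. For $\sigma=0$ this is (H3)(i). For $\sigma\ne0$ it
follows from the identity
$\cP(\sigma)(y,\psi)=P(\sigma,0)(y-\psi U_\infty'/\sigma)$. This identity and
Lemma~\ref{l2} also show that $\cP(\sigma)^{-1}=O(1+|\sigma|)$ as a map from
$L^2$ to $L^2\times\mathbb{C}$.

Hence $(1-\sigma^2)^{-2}\cP(\sigma)^{-1}$ is analytic and $O(|\sigma|^{-3})$
in the strip. Shifting the inversion contour to the edges of the strip shows
that it is the Laplace transform of a kernel $\mathcal{K}$ with
$\|\mathcal{K}(\rho)\|\le C\e^{-\eta_0|\rho|}$. Cut off $(y,\psi)$ at a fixed
radius, and call the result $v$. The Laplace transform on the line
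$\re\sigma=\eta_0/2$ gives
\begin{equation}
v=\mathcal{K}*(1-\partial_\rho^2)^2\cP(\partial_\rho)v. \label{conv}
\end{equation}
Evaluate this at $\rho\ge2r$ and split the convolution at $r$. By
(\ref{far}),
\[
\fm(2r)\le C\bigl(r^{-1}+\fm(r)^{3/2}\bigr)\le Cr^{-1}+\tfrac14\fm(r)
\]
for large $r$. So $r\,\fm(r)$ is bounded, and $F=O(\rho^{-3/2})$ together
with its derivatives.

Now let $(y_*,c)=\cP(0)^{-1}(kDU_\infty')$. Applying $\cP(\partial_\rho)$ to
$(y,\psi)-(y_*,c)/\rho$ gives a function that is $O(\rho^{-3/2})$ together
with its derivatives. Formula (\ref{conv}) for this difference proves the
lemma.
\end{proof}

In the last theorem, an operation is an arithmetic operation on real numbers,
or one evaluation of an elementary function, of $f$ or of $f'$.

\begin{theorem}\label{t3}
Under the hypotheses of Theorem~\ref{t2}, there are $\delta>0$ and $R_1$,
independent of $\varepsilon$, with the following property. From one
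$\delta$-guess on $\Omega_{R_1}$, one can compute $\hat\omega$, $\hat U$ and
$\hat W^{(n)}$ with
\[
|\hat\omega-\omega|+\|\hat U-U\|_{X_{-\eta}}
+\sum_n\|\hat W^{(n)}-W^{(n)}\|_{X_\zeta}\le\varepsilon
\]
in $O(\log^5(1/\varepsilon))$ operations as $\varepsilon\to0$.
\end{theorem}

\begin{proof}
Take $N=J=\lceil\kappa R\rceil$ with a fixed
$\kappa\ge\max(1,\eta/b,\eta/\ln2)$. The errors in Theorem~\ref{t2} are then
$O(R^{5/2}\e^{-\eta R})$. So it suffices to reach a radius
$R=O(\log(1/\varepsilon))$. We do so by repeated doubling.

\emph{From $R$ to $2R$.} Apply the inverse inequalities for polynomials to
$\hat U-U_h$ on each element, and use (\ref{approx}). They show that
$\hat U-U$ and its first derivatives are $O(\e^{-\eta R/3})$ on
$\Omega_{R/2}$. Evaluate (\ref{phase}), with $\hat U$ in place of $U$, at
$\rho=R/4$ and $\rho=R/2$. Let $\hat k+\hat c/\rho$ interpolate these two
values. By Lemma~\ref{l4}, $\hat k-k=O(R^{-3/2})$ and
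$\hat c-c=O(R^{-1/2})$. Hence
\[
\hat k+\hat c/\rho-\varphi'(\rho)=O(R^{-3/2})\qquad
\text{for } R/2\le\rho\le2R .
\]
Set $\omega_0=\hat\omega$, set $U_0=\hat U$ on $\Omega_{R/2}$, and set
\[
U_0(\rho,\theta)=\hat U\Bigl(\frac R2,\ \theta-\hat k\Bigl(\rho-\frac R2\Bigr)
-\hat c\ln\frac{2\rho}{R}\Bigr)\qquad\text{for }R/2\le\rho\le2R .
\]
The error in the extrapolated phase is $O(R^{-1/2})$. The function $y$ in the
proof of Lemma~\ref{l4} tends to zero together with its derivatives. So
$U_0-U$ and its first derivatives tend to zero uniformly on $\Omega_{2R}$ as
$R\to\infty$. If $R_1$ is large, $(U_0,\omega_0)$ is therefore a
$\delta$-guess on $\Omega_{2R}$ whenever $R\ge R_1$.

\emph{Cost at one radius.} By (\ref{equiv}), (\ref{dst1}) and (\ref{dst2}),
the quadratic parts of (\ref{ls1}) and (\ref{ls2}) are equivalent, uniformly
in $R$ and $N$, to the form
\[
\|w\|_{\beta,h}^2+\|\partial_\theta w\|_{\beta,h}^2
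+\|\nabla^2w_1\|_{\beta,h}^2 .
\]
Here $\beta=-\eta$ and $s^2$ is added for (\ref{ls1}), and $\beta=\zeta$ for
(\ref{ls2}). We use this form as a preconditioner, in the manner of
\cite{FMP}. Conjugate gradients on the normal equations then converge
geometrically, at a rate independent of $R$ and $N$.

The preconditioner decouples into $2N+1$ angular harmonics. Choose for each
harmonic a basis whose members are supported on at most two adjacent
elements. The matrix is then block tridiagonal, with $O(R)$ blocks of size
$O(N)$. Assembling and factoring all these matrices takes $O(RN^4)$
operations, and one solve takes $O(RN^3)$. Passing between coefficients and
nodal values, one coordinate at a time, also takes $O(RN^3)$. So each
conjugate gradient step costs $O(RN^3)$, and so does evaluating the new
guess.

For (\ref{ls1}) we take a fixed number of steps, enough to reduce the
distance to the minimizer by the factor $\delta$. We start from $z^j$, or
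from zero if $j=0$. This adds at most $C\delta$ to $\epsilon_1$. For $j\ge1$
it replaces the exact value of $\epsilon_{j+1}$ by at most
$(1+\delta)\epsilon_{j+1}+\delta\epsilon_j$. Thus (\ref{rec}) still holds
with a larger $C_1$, and so does Theorem~\ref{t2} with a smaller $\delta_0$.
For (\ref{ls2}), $O(R)$ steps reduce the error to $O(\e^{-\eta R})$.

The cost at radius $R$ is therefore $O(RN^4+(J+R)RN^3)=O(R^5)$. The sum over
the doublings is of the same order as its last term.
\end{proof}

\section{Discussion}

We have shown that the RFs of a nondegenerate spiral are exponentially
localized whether or not all components diffuse. The only additional
condition is (H2). It holds identically in the FitzHugh--Nagumo and Barkley
models, for which localization has so far rested on computation. The drift
integrals therefore converge in these models for every perturbation that
grows more slowly than $\e^{\gamma\rho}$ for some $\gamma<\nu$. The exponent
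$\nu$ is determined by the one-dimensional wave train alone.

Compared with \cite{B5}, the radial error is exponentially small instead of
second order. The cost of accuracy $\varepsilon$ is polylogarithmic, whereas
a second-order scheme needs at least of order $\varepsilon^{-1/2}$ radial
points. The convergence is proved, and the proof covers the nonlinear
problem, the truncation of the plane, the quadrature and the iterative
solvers. The constant $b$ does not depend on $R$, so the angular resolution
need not follow the circumference of the disk. The risk of selecting a
neighboring eigenfunction, discussed in \cite{B5}, does not arise, since
(\ref{ls2}) has a unique minimizer.

Compared with \cite{SS,DGS}, no boundary sink is needed. Every trial function
belongs to the function spaces on the plane, so stability follows from the
planar estimates (\ref{st1}) and (\ref{st2}). The computed spiral vanishes at
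$\rho=R$ and is inaccurate near the rim. The weight $\e^{-\eta\rho}$ makes
this error harmless. Since $\eta$ may be taken arbitrarily close to $\nu$,
the truncation error has the same exponential rate as our bound on the tails
of the RFs.

The results have limits. We have not proved (H1), (H3) or (H4) for any
particular model. The constants, including $\delta$, $\kappa$ and $R_1$,
depend on the spiral and are not explicit. The operation count assumes exact
arithmetic. We report no numerical experiments, so we make no claim about
running times at moderate accuracy. Finally, the exponential rate in $N$
requires analytic kinetics, while Theorem~\ref{t1} needs only smoothness.

\end{document}
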